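\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\GG{\mathbb{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\kk{\mathsf{k}}
\newcommand\aff{\mathrm{aff}}
\newcommand\val{\operatorname{val}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\diag{\operatorname{diag}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}
\title{The affine Satake isomorphism via $SL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Braverman and Kazhdan constructed the spherical Hecke algebra of an untwisted affine Kac--Moody group over a non-archimedean local field and proved a Satake isomorphism for it. We give a short proof of their theorem, for the affinization of any split reductive group. The proof rests on the Birkhoff decomposition of a loop group over a field and on computations in $SL(2)$. It uses no bundles on surfaces, no masures and no highest weight modules.
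\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Satake isomorphism and its affine version}
Let $\cK$ be a non-archimedean local field with ring of integers $\cO$, and let $G$ be a split reductive group. Satake's theorem identifies the convolution algebra of $G(\cO)$-biinvariant compactly supported functions on $G(\cK)$ with the algebra of Weyl-invariant functions on the dual torus. Braverman and Kazhdan \cite{BK} proved an analogue for the affine Kac--Moody group $G_\aff$, which we state below as Theorem~\ref{T:main}. In this setting a double coset of $K=G_\aff(\cO)$ usually contains infinitely many one-sided cosets. Even the existence of the convolution is therefore a theorem, and it holds only on a semigroup in $G_\aff(\cK)$ and after a completion.

There are two difficult points. The first is the \emph{Cartan decomposition}: every double coset in the semigroup meets the torus. The second is \emph{finiteness}: the coefficients of the Satake transform of a double coset are finite.

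\subsection{Earlier proofs}
In \cite{BK} both points are treated by means of $G$-bundles on Kleinian singularities and their resolutions. Gaussent and Rousseau \cite{GR2} proved the theorem for all almost split Kac--Moody groups using masures, which generalize Bruhat--Tits buildings; see also \cite{H1}, and \cite{H2} for the construction of masures. A third proof, for simple simply connected $G$, goes through integrable highest weight modules. It combines the Cartan decomposition of Garland \cite{Gar}, \cite[Appendix A]{BKP} with the finiteness theorem of Braverman, Garland, Kazhdan and Patnaik \cite{BGKP}. The latter relies on a theorem of Joseph about extremal weight vectors and on coordinates, including imaginary ones, in a completed unipotent group. Ali \cite{Ali} extended the finiteness theorems to general Kac--Moody groups using highest weight modules and Demazure--Lusztig operators.

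\subsection{The method}
An element $k\in K$ has a position $w(k)$ in the affine Weyl group, namely the Birkhoff cell containing its reduction to the residue field. If $w(k)$ has positive length, then for a suitable simple root this length drops when $k$ is multiplied by the matrix $\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$ in the corresponding $SL(2)$, \emph{whatever the value of $c\in\cO$}. We settle both difficult points by induction on this length, choosing $c$ each time to suit the statement. In particular, the elementary Lemma~\ref{L:fold} replaces Joseph's theorem. The boundedness needed for the Cartan decomposition is reduced to rank one by extracting a root of the uniformizer.

\subsection{Borrowed ideas}
The plan of Section~\ref{S:finite} comes from \cite{BGKP}: cut the Gindikin--Karpelevich set according to $w(k)$, show that finitely many pieces occur and that each is finite, and deduce finiteness for double cosets. Rank one recursions on the Weyl group appear in \cite{BKP} and \cite{Ali}, and \cite{BKP} derives the existence of the convolution from finiteness. The use of bounded elements and of an extremal representative in the Cartan decomposition follows \cite{Gar} and \cite{BKP}. Lemma~\ref{L:fold} is a matrix form of the folding of galleries, as in \cite{GR1} and \cite{PRS}. Weyl invariance is reduced to rank one as in \cite{GR2}, and Proposition~\ref{P:untwist} adapts Looijenga's description of invariants \cite{Loo}. The results themselves are known. Our contribution is the proofs in Sections~\ref{S:cartan} and~\ref{S:finite}.

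\subsection{Organization of the paper}
Section~\ref{S:general} contains formal remarks on convolution, and Section~\ref{S:example} the computations in $SL(2)$. In Section~\ref{S:main} we list the standard facts about loop groups over a field that we take for granted, and state the theorem. Section~\ref{S:reduction} sets up the induction. Sections~\ref{S:cartan} and~\ref{S:finite} prove the Cartan decomposition and finiteness, and Section~\ref{S:proof} deduces the theorem.

\section{Generalities on convolution}\label{S:general}

\subsection{Almost good pairs}\label{SS:good}
Let $K$ be a subgroup of a group $\Gamma$. For $K$-biinvariant functions $f,f':\Gamma\to[0,\infty]$ the sum
$$
(f*f')(g)=\sum_{Kh\in K\backslash\Gamma}f(gh^{-1})f'(h)
$$
always makes sense, with the convention $0\cdot\infty=0$. If $f$ and $f'$ are the characteristic functions of double cosets $X$ and $X'$, it counts the fiber over $g$ of the multiplication map $X\times_KX'\to\Gamma$.

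Let $\zeta\in\Gamma$ be central, and let $\Gamma^+\subset\Gamma$ be a semigroup containing $K$ and $\zeta^{\pm1}$. Following \cite{BK}, we call a union of double cosets \emph{almost finite} if it lies in $\bigcup_{m\ge0}\zeta^mZ$ for some finite union $Z$ of double cosets. The pair $(\Gamma^+,K)$ is \emph{almost good} if for all double cosets $X,X'\subset\Gamma^+$ the multiplication map has finite fibers and almost finite image. The complex biinvariant functions on $\Gamma^+$ with almost finite support then form a convolution algebra $\cH(\Gamma^+,K)$ over $\CC((v))$, where $v$ translates supports by $\zeta$.

\subsection{The transform $S$}\label{SS:S}
Suppose that $\Gamma=KB$ for a subgroup $B$, and that $H$ is a homomorphism from $B$ to an abelian group, trivial on $K\cap B$. Extend it to $\Gamma$ by $H(kb)=H(b)$, so that
\begin{equation}\label{E:add}
H(gb)=H(g)+H(b)\qquad(g\in\Gamma,\ b\in B).
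\end{equation}
For $f$ as above, define a formal sum with coefficients in $[0,\infty]$ by
$$
S(f)=\sum_{Kg\in K\backslash\Gamma}f(g)\,e^{H(g)}.
$$

\begin{Lem}\label{L:mult}
We have $S(f*f')=S(f)S(f')$.
\end{Lem}
\begin{proof}
In the sum $\sum_{Kh}\sum_{Kg}f(gh^{-1})f'(h)e^{H(g)}$, choose the representatives $h$ in $B$, substitute $g=g'h$, and use \eqref{E:add}. All terms are non-negative, so the order of summation does not matter.
\end{proof}

\section{An example: $SL(2)$}\label{S:example}

\subsection{Two formulas}
Let $\cK$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\pi$, valuation $\val$ and residue field $\kk$ of order $q$. Put
$$
x(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
y(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
h(c)=\begin{pmatrix}c&-1\\1&0\end{pmatrix}.
$$
Then $x(c)h(c')=h(c+c')$, and for $c\ne0$ we have
\begin{equation}\label{E:fold}
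h(c)=y(c^{-1})\,\diag(c,c^{-1})\,x(-c^{-1}).
\end{equation}
Since $SL(2,\cO)$ is transitive on the primitive vectors of $\cO^2$, an element of $SL(2,\cK)$ with first column $(p_1,p_2)$ lies in
\begin{equation}\label{E:iw2}
SL(2,\cO)\,\diag(\pi^j,\pi^{-j})\,x(\cK),\qquad j=\min(\val p_1,\val p_2).
\end{equation}

\begin{Lem}\label{L:volume}
Fix $n\ge0$. Let $V_j$ be the volume of the set of elements of $SL(2,\cO)$ whose first column satisfies $\min(\val p_1,\,n+\val p_2)=j$. Then $V_{n-j}=q^{2j-n}V_j$.
\end{Lem}
\begin{proof}
One of $p_1,p_2$ is a unit, so the minimum equals $\min(\val p_1,n)$. The case $n=0$ is clear. Let $n\ge1$, and let the total volume be $1+q^{-1}$. For $j\ge1$ the condition $\val p_1\ge j$ singles out one of the $q^j+q^{j-1}$ points of $\mathbb P^1(\cO/\pi^j)$, so it has volume $q^{-j}$. Hence the numbers $q^jV_j$, $0\le j\le n$, form the symmetric sequence $1,\,1-q^{-1},\dots,1-q^{-1},\,1$.
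\end{proof}

\section{The main result}\label{S:main}

\subsection{Coweights and roots}
Let $G$ be a split connected reductive group with maximal torus $T$, opposite Borel subgroups $TU_G^\pm$, Weyl group $W$ and coweight lattice $\Lambda$. Let $Q$ be an even, negative-definite, $W$-invariant symmetric bilinear form on $\Lambda$. We write elements of $\Lambda_\aff=\ZZ\times\Lambda\times\ZZ$ as $\mu=(d,\xi,m)$ and call $d$ the \emph{level}. The group $W_\aff=W\ltimes\Lambda$ acts on $\Lambda_\aff$: the subgroup $W$ acts on $\xi$, and $\eta\in\Lambda$ acts by
\begin{equation}\label{E:transl}
(d,\xi,m)\mapsto\bigl(d,\ \xi+d\eta,\ m-Q(\xi,\eta)-\tfrac d2Q(\eta,\eta)\bigr).
\end{equation}
The action preserves the form $(\mu|\mu')=-Q(\xi,\xi')-dm'-d'm$. We call $(\mu|\mu)$ the \emph{norm} of $\mu$, or of its orbit.

By a \emph{root} we mean a real affine root $a=(\alpha,n)$, where $\alpha$ is a root of $G$ and $n\in\ZZ$. We have
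\begin{equation}\label{E:coroot}
\la a,\mu\ra=\la\alpha,\xi\ra+nd,\qquad a^\vee=\bigl(0,\ \alpha^\vee,\ \tfrac n2Q(\alpha^\vee,\alpha^\vee)\bigr),
\end{equation}
and $s_a\mu=\mu-\la a,\mu\ra a^\vee$. Note that $(a^\vee|\mu)$ is a positive multiple of $\la a,\mu\ra$. The root $a$ is positive if $n>0$, or if $n=0$ and $\alpha>0$. Let $a_i$ be the simple roots and $s_i$ the simple reflections.

The length $\ell(w)$ of $w\in W_\aff$ is the number of positive roots that $w$ makes negative. If $\ell(w)>0$, then $wa_i<0$ for some $i$, and for such $i$ we have $\ell(ws_i)=\ell(w)-1$. The elements of length zero form a subgroup $\Omega$, possibly infinite. It permutes the $a_i$, and together with the $s_i$ it generates $W_\aff$. Each $W_\aff$-orbit of positive level contains dominant coweights, and they form a single $\Omega$-orbit. For these facts see \cite[Chapters 3 and 6]{Kac}.

We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple coroots. Put
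$$
\hgt(d,\xi,m)=\sum_{\alpha>0}\la\alpha,\xi\ra-Mm,
$$
where the integer $M>0$ is so large that $\hgt(a_i^\vee)>0$ for all $i$. Then only finitely many $\gamma\ge0$ have $\hgt(\gamma)$ below a given bound.

\begin{Lem}\label{L:lattice}
Fix $d>0$ and consider the $W_\aff$-orbits of level $d$.
\begin{enumerate}
\item Only finitely many orbits have a given norm, and $\hgt$ is bounded above on each orbit.
\item For a union $\Sigma$ of orbits the following are equivalent:
\begin{enumerate}
\item $\Sigma\subset\Sigma_0+\ZZ_{\ge0}(0,0,1)$ for a finite union $\Sigma_0$ of orbits;
\item the norm is bounded above on $\Sigma$;
\item for each $r$, only finitely many elements of $\Sigma$ have $m\le r$;
\item $m$ is bounded below on the dominant elements of $\Sigma$.
\end{enumerate}
We call such a union \emph{almost finite}.
\item If $\mu<\lambda$ are both dominant of level $d$, then $(\mu|\mu)<(\lambda|\lambda)$.
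\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{E:transl} there are finitely many orbits modulo $\ZZ(0,0,1)$. Adding $(0,0,1)$ preserves dominance and lowers the norm by $2d$. This gives the first half of (1) and the implications (d)$\Rightarrow$(a)$\Rightarrow$(b). If $(\mu|\mu)\le C$, then $2dm\ge-Q(\xi,\xi)-C$. As $-Q$ is positive-definite, this gives the second half of (1) and (b)$\Rightarrow$(c). Clearly (c) implies (d).

For (3) put $\gamma=\lambda-\mu$. The difference of the norms is $2(\mu|\gamma)+(\gamma|\gamma)$, and both terms are non-negative. If $(\gamma|\gamma)=0$, then $\gamma=(0,0,m)$ with $m\ne0$, and $(\mu|\gamma)=-dm\neq0$.
\end{proof}

\subsection{The algebra of invariants}\label{SS:A}
Let $\cA$ consist of the formal sums $f=\sum_{\mu\in\Lambda_\aff}f(\mu)e^\mu$ with complex coefficients whose support meets finitely many levels and, for each $r$, has finitely many elements with $m\le r$. It is an algebra over $\CC((v))$, where $v=e^{(0,0,1)}$, and it is graded by the level. In \cite{BK} it is denoted by $\CC(\widehat T^\vee_\aff)$. For a real number $z>0$ let $\cA^{(z)}$ be the subalgebra defined by
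\begin{equation}\label{E:inv}
f(s_i\mu)=z^{\la a_i,\mu\ra}f(\mu)\ \text{ for all }i,\qquad f(\omega\mu)=f(\mu)\ \text{ for all }\omega\in\Omega.
\end{equation}
Thus $\cA^{(1)}=\cA^{W_\aff}$. The support of any solution of \eqref{E:inv} is $W_\aff$-stable. By \eqref{E:transl} it follows that $\cA^{(z)}$ is zero in negative levels and equals $\CC((v))$ in level $0$.

\subsection{Loop groups over a field}\label{SS:facts}
Let
$$
1\to\GG_m\to G_\aff\to G[t,t^{-1}]\rtimes\GG_m\to1
$$
be the central extension attached to $Q$, where the second $\GG_m$ rescales $t$. The preimage $T_\aff$ of $T\times\GG_m$ is a torus with coweight lattice $\Lambda_\aff$. The coordinate $d$ corresponds to loop rotation and $m$ to the center. Signs are fixed by \eqref{E:transl}, in agreement with the computation of double cosets in \cite[\S3]{BK}.

Let $U^+$ be the group of $g\in G[t]$ with $g(0)\in U_G^+$, and $U^-$ the group of $g\in G[t^{-1}]$ with $g(\infty)\in U_G^-$. Both lift canonically to subgroups of $G_\aff$ normalized by $T_\aff$, and we put $B^\pm=T_\aff U^\pm$. Let $N$ be the preimage of $N_G(T)[t,t^{-1}]\rtimes\GG_m$. Each root $a=(\alpha,n)$ gives a homomorphism $\varphi_a:SL(2)\to G_\aff$ that restricts to $a^\vee$ on the diagonal. We write $x_a,y_a,h_a$ for its compositions with $x,y,h$, and abbreviate the index $a_i$ to $i$. The element $x_a(c)$ lifts $x_\alpha(ct^n)$, and $y_a$ has the same image as $x_{-a}$. This image lies in $U^-$ if $a>0$ and in $U^+$ if $a<0$. The element $h_a(0)\in N$ represents $s_a$.

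All these subgroups and homomorphisms are defined over the base ring, and so are representatives $\dot w\in N$ of the elements $w\in W_\aff$. We use the following facts about their points over an arbitrary field.
\begin{itemize}
\item[(L1)] We have $N/T_\aff=W_\aff$, acting on $\Lambda_\aff$ as above. The element $\dot w$ conjugates the image of $x_a$ onto that of $x_{wa}$. It normalizes $U^\pm$ if $w\in\Omega$.
\item[(L2)] For each $i$ the group $U^+$ is the semidirect product of the image of $x_i$ and a subgroup $U_i$ normalized by $T_\aff$ and $\varphi_i(SL(2))$. The same holds for $U^-$ and $y_i$.
\item[(L3)] The group $G_\aff$ is generated by $N$ and the images of the $x_a$.
\item[(L4)] (Birkhoff decomposition.) We have $G_\aff=\bigsqcup_{n\in N}U^-nU^+$ and $B^+\cap B^-=T_\aff$.
\end{itemize}
For simply connected $G$ these are the basic properties of a split Kac--Moody group over a field; see \cite{Tits}, \cite{Rem} or \cite[Chapter 8]{AB}. They carry over to any $G$ because, over a field, $G[t,t^{-1}]$ is the product of $T[t,t^{-1}]$ and the image of the loop group of the simply connected cover of $[G,G]$. None of them involves a valuation.

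\subsection{The Hecke algebra}
As in \cite{BK}, we allow two kinds of rings $\cO\subset\cK$:

a) $\cK$ is a non-archimedean local field and $\cO$ is its ring of integers;

b) $\cK=\kk[\pi,\pi^{-1}]$ and $\cO=\kk[\pi]$, where $\kk$ is a finite field.

\noindent
Put $\Gamma=G_\aff(\cK)$, $K=G_\aff(\cO)$, $\pi^\mu=\mu(\pi)$ and $\zeta=\pi^{(0,0,1)}$. The \emph{level} of $g\in\Gamma$ is the valuation of its loop rotation component. Let $\Gamma^+$ be the union of $\zeta^\ZZ K$ and the set of all elements of positive level.

\begin{Thm}[{\cite[Theorem 4.6]{BK}}]\label{T:main}\
\begin{enumerate}
\item The pair $(\Gamma^+,K)$ is almost good.
\item There is a canonical isomorphism of graded $\CC((v))$-algebras
$$\cH(\Gamma^+,K)\simeq\cA^{W_\aff}.$$
\end{enumerate}
\end{Thm}

We shall see that $S$ is an isomorphism from $\cH(\Gamma^+,K)$ onto $\cA^{(q)}$. The passage from $\cA^{(q)}$ to $\cA^{(1)}$ is a matter of normalization, discussed in \S\ref{SS:norm}. We work in case a) until \S\ref{SS:caseb}. The letters $U^\pm,B^\pm,U_i,T_\aff,N$ stand for groups of $\cK$-points unless another ring is indicated.

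\section{Reduction modulo $\pi$}\label{S:reduction}

\subsection{The Iwasawa decomposition}\label{SS:iwasawa}
Let $K_1\subset K$ be generated by $N(\cO)$ and the groups $x_a(\cO)$. By (L2) and \eqref{E:iw2} we have $B^+h_i(0)\subset\varphi_i(SL(2,\cK))B^+\subset K_1B^+$. Hence $K_1B^+$ is stable under right multiplication by $B^+$, by the $h_i(0)$ and by the $\dot\omega$, $\omega\in\Omega$. These generate $\Gamma$ by (L1) and (L3). The same argument applies to $B^-$, so
\begin{equation}\label{E:iwasawa}
\Gamma=K_1B^\pm=B^\pm K_1.
\end{equation}
Since $K\cap B^+=B^+(\cO)$, there is a unique $H(g)\in\Lambda_\aff$ with $g\in K\pi^{H(g)}U^+$. We are now in the situation of \S\ref{SS:S}, with $B=B^+$.

Fix $i$ and write $g\in K\pi^\mu x_i(c)U_i$. Let $g'\in SL(2,\cK)$, and let $(p_1,p_2)$ be the first column of $x(c)g'$. Conjugation by $\pi^\mu$ multiplies $p_2$ by $\pi^{-\la a_i,\mu\ra}$, so (L2) and \eqref{E:iw2} give
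\begin{equation}\label{E:rank1}
H(g\varphi_i(g'))=\mu+\min\bigl(\val p_1,\ \val p_2-\la a_i,\mu\ra\bigr)a_i^\vee.
\end{equation}
In particular,
\begin{equation}\label{E:step}
H(gh_i(c'))=\mu+\min\bigl(\val(c+c'),\ -\la a_i,\mu\ra\bigr)a_i^\vee.
\end{equation}

\subsection{The position of an element of $K$}
For $k\in K$ let $\bar k\in G_\aff(\kk)$ be its reduction. Define $w(k)\in W_\aff$ by $\bar k\in B^-(\kk)\,w(k)\,B^+(\kk)$. The next lemma provides the step and the base of all our inductions. Its second part expresses the well-known openness of the big cell; we include a proof.

\begin{Lem}\label{L:position}
Let $k\in K$ and $w=w(k)$.
\begin{enumerate}
\item If $wa_i<0$, then $w(kh_i(c))=ws_i$ for every $c\in\cO$.
\item If $\ell(w)=0$, then $k\in U^-(\cO)\,n\,U^+(\cO)$ for some $n\in N(\cO)$ lying over $w$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Work over $\kk$. By (L1) and (L2) we have $B^-wB^+=B^-wU_i$. Therefore $B^-wB^+h_i(\bar c)=B^-wU_ih_i(0)=B^-ws_iU_i$.

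(2) Since $\dot w$ normalizes $U^+$, we may assume that $w=1$. We may also remove the loop rotation and ignore the center, so that $k\in G(\cO[t,t^{-1}])$. Choose a closed embedding $G\subset GL(r)$ in which $T$ is diagonal. For a vector of Laurent polynomials let $\|\cdot\|$ be the largest absolute value of a coefficient. We claim that for $f_+\in\cK[t]^r$ and $f_-\in\cK[t^{-1}]^r$,
\begin{equation}\label{E:norms}
kf_+=f_-\quad\Longrightarrow\quad\|f_+\|=\|f_-\|=\|f_-(\infty)\|.
\end{equation}
The first equality is clear, and we may assume that both sides equal $1$. Write $\bar k=b_-b_+$ with $b_\pm\in B^\pm(\kk)$. The non-zero vector $b_+\bar f_+=b_-^{-1}\bar f_-$ is polynomial in both $t$ and $t^{-1}$, hence constant. So $\bar f_-(\infty)\ne0$, which proves the claim.

By (L4) we can write $k=g_-\diag(t^{n_1},\dots,t^{n_r})g_+$ with $g_+\in G(\cK[t])$ and $g_-\in G(\cK[t^{-1}])$. Applying \eqref{E:norms} to the columns of $g_+^{-1}$, we see that no $n_j$ is negative. The unit $\det k$ of $\cO[t,t^{-1}]$ has constant reduction, so $\sum n_j=0$. Thus $k=g_-g_+$, and we may arrange that $g_-(\infty)=1$. Then $\det g_-=1$, and \eqref{E:norms} shows that $g_-$ is integral. Hence $g_-\in G(\cO[t^{-1}])$ and $g_+\in G(\cO[t])$. Comparing $\bar g_-\bar g_+$ with $b_-b_+$ gives $\bar g_+(0)=b_-(\infty)b_+(0)$. So $g_+(0)$ is an $\cO$-point of the open cell $U_G^-TU_G^+$. Moving its first factor into $g_-$ finishes the proof.
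\end{proof}

We need two more elementary observations.

\begin{Lem}\label{L:easy}\
\begin{enumerate}
\item If $\lambda$ is dominant of positive level, then $\pi^\lambda U^+(\cO)\pi^{-\lambda}$ and $\pi^{-\lambda}U^-(\cO)\pi^\lambda$ lie in $K$.
\item For any root $a$, the action of $SL(2,\cK)$ on $K\backslash\Gamma$ through $\varphi_a$ has open stabilizers. In particular, compact subgroups have finite orbits.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) An element of $U^+(\cO)$ is an $\cO[[t]]$-point of the open cell of $G$. It is therefore a product of an element of $T(\cO[[t]])$ and of elements $x_\alpha(\sum c_nt^n)$ in which only positive roots $(\alpha,n)$ occur. Conjugation by $\pi^\lambda$ keeps each factor integral. For $U^-$ use $t^{-1}$ in place of $t$.

(2) Let $g\in\Gamma$. For a small enough principal congruence subgroup $J\subset SL(2,\cO)$, the loops underlying $g\varphi_a(J)g^{-1}$ have integral matrix entries. Thus $g\varphi_a(J)g^{-1}\subset\zeta^\ZZ K$. The resulting homomorphism $J\to\zeta^\ZZ K/K=\ZZ$ is trivial, since every element of the pro-$p$ group $J$ is an $n$-th power for all $n$ prime to $p$.
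\end{proof}

\section{Double cosets}\label{S:cartan}

It is convenient to work in negative level here, and to take inverses at the end.

\begin{Prop}\label{P:bound}
Let $\lambda$ be dominant of positive level. For every $k\in K$ there is $\omega\in\Omega$ with $H(\pi^{-\lambda}k)\ge-\omega\lambda$.
\end{Prop}
\begin{proof}
We use induction on the length of $w=w(k)$. If it is zero, then Lemmas~\ref{L:position}(2) and~\ref{L:easy}(1) give $H(\pi^{-\lambda}k)=-w^{-1}\lambda$. Otherwise choose $i$ with $wa_i<0$ and write $\pi^{-\lambda}k\in K\pi^\mu x_i(c)U_i$. Choose $\epsilon\in\{0,1\}$ with $\val(c+\epsilon)\le0$. By \eqref{E:step} we have $H(\pi^{-\lambda}k)\ge H(\pi^{-\lambda}kh_i(\epsilon))$, and by Lemma~\ref{L:position}(1) the induction hypothesis applies to $kh_i(\epsilon)$.
\end{proof}

\subsection{Bounded elements}
Call $g\in\Gamma$ \emph{bounded} if $\hgt\circ H$ is bounded below on $KgK$. A product of bounded elements is bounded: if $g'k=k'b$ with $k,k'\in K$ and $b\in B^+$, then $H(gg'k)=H(gk')+H(g'k)$. By Proposition~\ref{P:bound} and Lemma~\ref{L:lattice}(1), every element of $KT_\aff K$ of negative level is bounded.

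\begin{Lem}\label{L:bounded}
Every element of negative level is bounded.
\end{Lem}
\begin{proof}
First note that $\tau x_a(c)\in KT_\aff K$ for every $\tau\in T_\aff$, every root $a$ and every $c\in\cK$. This is clear if $c$ or $a(\tau)c$ lies in $\cO$. Otherwise their inverses lie in $\cO$, and \eqref{E:fold} gives
$$
\tau x_a(c)\,h_a(0)=y_a\bigl((a(\tau)c)^{-1}\bigr)\cdot\tau a^\vee(c)\cdot x_a(-c^{-1}).
$$

Now let $g$ have negative level. By (L1) and (L3), after multiplying on the left by an element of $K$ we may assume that $g=\pi^\mu x_{b_1}(c_1)\cdots x_{b_r}(c_r)$ for some roots $b_j$. If $r=0$ we are done. Otherwise pass to the local field $\cK'=\cK(\pi^{1/r})$ and put $\tau=\mu(\pi^{1/r})$. Then
$$
g=\tau x_{b_1}(c_1')\cdot\tau x_{b_2}(c_2')\cdots\tau x_{b_r}(c_r')
$$
for suitable $c_j'\in\cK'$. Each of the $r$ factors has negative level, so it is bounded over $\cK'$ by the first paragraph. Hence $g$ is bounded over $\cK'$. Since $K\subset G_\aff(\cO')$ and the function $H$ for $\cK'$ restricts to $rH$ on $\Gamma$, it is bounded over $\cK$ as well.
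\end{proof}

\begin{Prop}[Cartan decomposition]\label{P:cartan}
For $d>0$, the map $\lambda\mapsto K\pi^\lambda K$ induces a bijection from the $W_\aff$-orbits of level $d$ to the double cosets of level $d$.
\end{Prop}
\begin{proof}
For surjectivity it suffices to show that a double coset $X$ of negative level meets $T_\aff$. By Lemma~\ref{L:bounded} we can choose $\mu\in H(X)$ with $\hgt(\mu)$ minimal. By \eqref{E:iwasawa}, every $g\in X\cap\pi^\mu U^+$ can be written as
$$
g=bk,\qquad b\in B^-,\ k\in K.
$$
Choose $g$ and this factorization so that $w=w(k)$ has minimal length.

Suppose that $wa_i<0$ for some $i$, and write $g\in\pi^\mu x_i(c)U_i$. The minimality of $\hgt(\mu)$ and \eqref{E:step} with $c'=0$ show that $c\in\cO$ and $\la a_i,\mu\ra\le0$. Hence $h_i(1-c)\in K$ and $u=y_i(\pi^{-\la a_i,\mu\ra})\in U^-(\cO)$. By \eqref{E:fold},
$$
gh_i(1-c)\in\pi^\mu h_i(1)U_i\subset\pi^\mu y_i(1)U^+=u\pi^\mu U^+.
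$$
So the element $(u^{-1}b)(kh_i(1-c))$ also lies in $X\cap\pi^\mu U^+$. By Lemma~\ref{L:position}(1) this contradicts the minimality of $\ell(w)$.

Thus $\ell(w)=0$, and $k=u_-nu_+$ as in Lemma~\ref{L:position}(2). The element $gu_+^{-1}=bu_-n$ lies in $B^+\cap B^-n$. By (L4) this forces $n\in T_\aff$, and then $gu_+^{-1}\in B^+\cap B^-=T_\aff$, as required.

Finally, let $\lambda,\lambda'$ be dominant with $K\pi^\lambda K=K\pi^{\lambda'}K$. Proposition~\ref{P:bound} gives $\lambda'\le\omega\lambda$ and $\lambda\le\omega'\lambda'$ for some $\omega,\omega'\in\Omega$. By Lemma~\ref{L:lattice}(3) we get $\lambda'=\omega\lambda$.
\end{proof}

\section{Finiteness}\label{S:finite}

\subsection{Comparing two Birkhoff decompositions}
An element of $K$ has one Birkhoff position over $\cK$ and another over $\kk$. The next lemma bounds the difference between them in terms of the torus component over $\cK$. We shall apply it only with $\sigma=1$, but the induction needs all $\sigma$.

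\begin{Lem}\label{L:fold}
Let $k\in K\cap U^-\pi^\gamma nU^+$, where $n\in N(\cO)$ lies over $\sigma\in W_\aff$. Then there are positive roots $b_1,\dots,b_r$ \textup{(}$r\ge0$\textup{)} and integers $m_j\ge1$ such that
$$
\gamma=m_1b_1^\vee+\dots+m_rb_r^\vee,\qquad w(k)\sigma^{-1}=s_{b_1}\cdots s_{b_r}.
$$
\end{Lem}
\begin{proof}
We use induction on the length of $w=w(k)$. If it is zero, then Lemma~\ref{L:position}(2) and (L4) give $\gamma=0$ and $\sigma=w$. Otherwise choose $i$ with $wa_i<0$, put $b=\sigma a_i$, and write
$$
k\in U^-\pi^\gamma n\,x_i(c)\,U_i.
$$
If $b<0$, the factor $x_i(c)$ can be moved to the left into $U^-$, and we take $c=0$.

Suppose that $c\in\cO$. Then $kh_i(-c)\in U^-\pi^\gamma nh_i(0)U^+$. For this element the triple $(w,\sigma,\gamma)$ becomes $(ws_i,\sigma s_i,\gamma)$. Neither $w\sigma^{-1}$ nor $\gamma$ has changed, so we are done by induction.

Suppose that $c\notin\cO$. Then $b>0$, so \eqref{E:fold} gives
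$$
kh_i(0)\in U^-\pi^\gamma n\,y_i(c^{-1})\,a_i^\vee(c)\,U^+=U^-\pi^\gamma b^\vee(c)\,n\,U^+.
$$
The triple becomes $(ws_i,\ \sigma,\ \gamma+\val(c)b^\vee)$. Since $w\sigma^{-1}=(ws_i\sigma^{-1})s_b$, it suffices to append the root $b$, with coefficient $-\val(c)\ge1$, to the list given by induction.
\end{proof}

\begin{Prop}[Gindikin--Karpelevich finiteness]\label{P:GK}
For $u\in U^-$ we have $H(u)\le0$. For each $\gamma$ there are only finitely many cosets $Ku$ with $u\in U^-$ and $H(u)=-\gamma$.
\end{Prop}
\begin{proof}
The equality $H(u)=-\gamma$ means that $u\pi^\gamma U^+$ contains some $k\in K$. Let $Z(w,\gamma)$ be the set of cosets $Ku$ that arise in this way with $w(k)=w$. If $Z(w,\gamma)$ is not empty, then Lemma~\ref{L:fold} gives $\gamma=\sum m_jb_j^\vee\ge0$ and $w=s_{b_1}\cdots s_{b_r}$. Here $r$ and all the $\hgt(b_j^\vee)$ are at most $\hgt(\gamma)$, so only finitely many $w$ occur for a given $\gamma$.

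It remains to show that each $Z(w,\gamma)$ is finite, which we do by induction on $\ell(w)$. If $\ell(w)=0$, then Lemma~\ref{L:position}(2) and (L4) give $u\in U^-(\cO)$, so there is at most one coset. Otherwise choose $i$ with $wa_i<0$ and write $k\in u\pi^\gamma x_i(c)U_i$. Choose $\epsilon\in\{0,1\}$ such that $c'=c+\epsilon$ has $\val c'\le0$. By \eqref{E:fold},
$$
kh_i(\epsilon)\in u'\pi^\gamma a_i^\vee(c')U^+,\qquad\text{where }u'=u\,y_i\bigl(\pi^{-\la a_i,\gamma\ra}/c'\bigr).
$$
Multiplying on the right by an element of $T_\aff(\cO)$, we find that $Ku'\in Z(ws_i,\gamma')$ with $\gamma'=\gamma+\val(c')a_i^\vee$. Therefore
$$
Z(w,\gamma)\subset\bigcup_{0\le\gamma'\le\gamma}Z(ws_i,\gamma')\cdot y_i\bigl(\pi^{-\la a_i,\gamma\ra}\cO\bigr).
$$
The right side is finite by induction and Lemma~\ref{L:easy}(2).
\end{proof}

\begin{Prop}\label{P:finite}
Let $\lambda$ be dominant of positive level, and let $\mu\in\Lambda_\aff$. There are only finitely many cosets $Kg\subset K\pi^\lambda K$ with $H(g)=\mu$, and there are none unless $\mu\le\omega\lambda$ for some $\omega\in\Omega$.
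\end{Prop}
\begin{proof}
By \eqref{E:iwasawa} we may take $g=u\pi^\nu$ with $u\in U^-$. Then $\nu=\mu+\gamma$, where $\gamma=-H(u)\ge0$. The element $g^{-1}$ lies both in $K\pi^{-\lambda}K$ and in $U^-\pi^{-\nu}$. So Propositions~\ref{P:bound} and~\ref{P:GK} give $-\omega\lambda\le H(g^{-1})\le-\nu$ for some $\omega\in\Omega$. Hence
$$
\mu\le\mu+\gamma\le\omega\lambda.
$$
Since $\hgt$ is bounded above on the orbit of $\lambda$, this leaves finitely many $\gamma$. For each of them there are finitely many $Ku$, by Proposition~\ref{P:GK}.
\end{proof}

\section{The Satake transform and proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{Lem}\label{L:invariance}
For a double coset $X$ of positive level, the coefficients of $S(1_X)$ satisfy \eqref{E:inv} with $z=q$.
\end{Lem}
\begin{proof}
Invariance under $\omega\in\Omega$ follows from $H(g\dot\omega)=\omega^{-1}H(g)$. For $s_i$ we treat each orbit of $\varphi_i(SL(2,\cO))$ in $K\backslash X$ separately. Such an orbit is finite by Lemma~\ref{L:easy}(2). Choose a point $Kg$ in it, with $g\in\pi^\mu x_i(c)U_i$, for which $\hgt(\mu)$ is minimal. By \eqref{E:step} we have $c\in\cO$ and $n=-\la a_i,\mu\ra\ge0$. By \eqref{E:rank1} the contribution of the orbit to $S(1_X)$ is then proportional to $\sum_jV_je^{\mu+ja_i^\vee}$, with $V_j$ as in Lemma~\ref{L:volume}. That lemma gives the required relation, because $s_i(\mu+ja_i^\vee)=\mu+(n-j)a_i^\vee$ and $\la a_i,\mu+ja_i^\vee\ra=2j-n$.
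\end{proof}

\begin{Lem}\label{L:triangular}
Fix $d>0$ and $z>0$. For each $W_\aff$-orbit $o$ of level $d$, let $f_o$ be a formal sum satisfying \eqref{E:inv}. Assume that $f_o$ does not vanish on $o$, and that every element of its support is $\le$ some dominant element of $o$. Then $(c_o)\mapsto\sum c_of_o$ is a bijection from the families of complex numbers with almost finite support onto the level $d$ part of $\cA^{(z)}$.
\end{Lem}
\begin{proof}
The support of $f_o$ is $W_\aff$-stable. By Lemma~\ref{L:lattice}(3) it consists of $o$ and of orbits of smaller norm. By Lemma~\ref{L:lattice}(1) and (2), the sums $\sum c_of_o$ therefore make sense and lie in $\cA^{(z)}$. Conversely, let $f\in\cA^{(z)}$ have level $d$. The norm is bounded above on its support. A solution of \eqref{E:inv} is determined on $o$ by its value at one point, so its restriction to $o$ is a multiple of that of $f_o$. Hence the equation $f=\sum c_of_o$ has a unique solution, found by descending induction on the norm.
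\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(1), and bijectivity of $S$}
By Proposition~\ref{P:cartan}, the double cosets of level $d>0$ are the sets $X_o=K\pi^\lambda K$, $\lambda\in o$, one for each orbit $o$ of level $d$. The two meanings of ``almost finite'' agree under this bijection. The sums $f_o=S(1_{X_o})$ satisfy the hypotheses of Lemma~\ref{L:triangular} with $z=q$: this follows from Proposition~\ref{P:finite}, Lemma~\ref{L:invariance} and the equality $H(\pi^\lambda)=\lambda$. In level $0$ we have $S(1_{\zeta^mK})=v^m$. Thus $S$ is a graded $\CC((v))$-linear bijection from the biinvariant functions on $\Gamma^+$ with almost finite support onto $\cA^{(q)}$.

Let $X,X'\subset\Gamma^+$ be almost finite unions of double cosets. By Lemma~\ref{L:mult},
$$
S(1_X*1_{X'})=S(1_X)S(1_{X'})\in\cA.
$$
The coefficient of $e^\mu$ on the left is at least $(1_X*1_{X'})(\pi^\mu)$. Hence $1_X*1_{X'}$ takes finite values, and its support is almost finite by Lemma~\ref{L:lattice}(2). This proves Theorem~\ref{T:main}(1). It also shows that, for complex functions supported on $X$ and $X'$, each coefficient in the proof of Lemma~\ref{L:mult} is a finite sum. So we obtain an isomorphism of graded $\CC((v))$-algebras
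\begin{equation}\label{E:satake}
S:\cH(\Gamma^+,K)\xrightarrow{\ \sim\ }\cA^{(q)}.
\end{equation}

\subsection{Normalization and proof of Theorem~\ref{T:main}(2)}\label{SS:norm}
Suppose that there is an $\Omega$-invariant real linear form $\rho$ on $\Lambda_\aff$ with $\rho(a_i^\vee)=1$ for all $i$. This is so if $G$ is a torus or is almost simple. Then $e^\mu\mapsto q^{\rho(\mu)}e^\mu$ carries $\cA^{(q)}$ onto $\cA^{W_\aff}$, and turns \eqref{E:satake} into the Satake isomorphism in its customary form \cite{BK}, \cite{BKP}.

However, this substitution multiplies $v$ by a constant. Moreover, $\rho$ need not exist, since each simple factor of $G$ prescribes its own value of $\rho(0,0,1)$. The following proposition, applied with $z=q$ and with $z=1$, gives Theorem~\ref{T:main}(2) exactly as stated, for all $G$ and $Q$. Let $\cD\subset\cA$ be the subalgebra of $\Omega$-invariant elements supported on $\ZZ(0,0,1)$ and on dominant coweights of positive level.

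\begin{Prop}\label{P:untwist}
For every $z>0$ there is a canonical isomorphism of graded $\CC((v))$-algebras $\cD\simeq\cA^{(z)}$.
\end{Prop}
\begin{proof}
Let $I$ be a connected component of the affine Dynkin diagram, and let $W_I$ be generated by the $s_j$, $j\in I$. For $i\in I$ choose $\lambda_i\in\Lambda_\aff\otimes\QQ$ with $\la a_j,\lambda_i\ra=\delta_{ij}$ for all $j\in I$. It has positive level. For $\nu\in W_I\lambda_i$ the difference $\lambda_i-\nu$ is a sum of the linearly independent coroots $a_j^\vee$, $j\in I$. Let $|\lambda_i-\nu|$ be the number of summands, and put
$$
F_i=\sum_{\nu\in W_I\lambda_i}z^{|\lambda_i-\nu|}e^{\nu-\lambda_i}.
$$
This sum does not depend on the choice of $\lambda_i$ and involves no negative powers of $v$. It lies in $\cA$, by Lemma~\ref{L:lattice}(2) applied to the orbit of a multiple of $\lambda_i$. For dominant $\lambda$ put
$$
P_\lambda=e^\lambda\prod_iF_i^{\la a_i,\lambda\ra},
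$$
where the product runs over all simple roots. Then $P_\lambda P_{\lambda'}=P_{\lambda+\lambda'}$, $P_{(0,0,m)}=v^m$, and $\omega P_\lambda=P_{\omega\lambda}$ for $\omega\in\Omega$.

For $i,j\in I$, the sum $e^{\lambda_i}F_i$ satisfies the relation \eqref{E:inv} for $s_j$ by construction. So does $P_\lambda$, since it is a product of such sums and of a series supported on the kernel of $a_j$. Hence $\sum f(\lambda)e^\lambda\mapsto\sum f(\lambda)P_\lambda$ is a homomorphism of graded $\CC((v))$-algebras $\cD\to\cA^{(z)}$; the sum converges $v$-adically.

In level $0$ this map is the identity. In level $d>0$, Lemma~\ref{L:lattice}(2) shows that $\cD$ consists of the sums $\sum c_oe_o$ with almost finite support, where $e_o$ is the sum of $e^\lambda$ over the dominant $\lambda\in o$. Each $P_\lambda$ is $e^\lambda$ plus lower terms with non-negative coefficients. So the images of the $e_o$ satisfy the hypotheses of Lemma~\ref{L:triangular}, and the map is bijective.
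\end{proof}

\subsection{The case of Laurent polynomials}\label{SS:caseb}
Finally, let $\cK$ and $\cO$ be as in case b). Denote by a hat the objects attached to the local field $\widehat\cK=\kk((\pi))$. The map $K\backslash\Gamma\to\widehat K\backslash\widehat\Gamma$ is $\Gamma$-equivariant, and it is injective because $\cK\cap\widehat\cO=\cO$. By (L1) and (L3), every point of the target has the form
\begin{equation}\label{E:word}
\widehat K\pi^\mu x_{b_1}(c_1)\cdots x_{b_r}(c_r),\qquad c_j\in\widehat\cK.
\end{equation}
By Lemma~\ref{L:easy}(2) we can replace $c_1,c_2,\dots$ in turn by nearby elements of $\cK$ without changing the point. So the map is bijective.

Let $\lambda$ be dominant of positive level. By \eqref{E:iwasawa} we have $\widehat K=B^+(\widehat\cO)\widehat K_1$, and by Lemma~\ref{L:easy}(1) the group $B^+(\widehat\cO)$ fixes the point $\widehat K\pi^\lambda$. Hence every point of its $\widehat K$-orbit has the form \eqref{E:word} with $\mu\in W_\aff\lambda$ and $c_j\in\widehat\cO$. As before, we may take $c_j\in\cO$. Thus $K$ and $\widehat K$ have the same orbits on $K\backslash\Gamma^+=\widehat K\backslash\widehat\Gamma^+$. The pairs $(\Gamma^+,K)$ and $(\widehat\Gamma^+,\widehat K)$ therefore have the same double cosets and the same convolution, and case b) follows from case a). This completes the proof of Theorem~\ref{T:main}.\qed

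\begin{thebibliography}{BGKP}
\bibitem[AB]{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications}, Graduate Texts in Math. 248, Springer, 2008.
\bibitem[Ali]{Ali} A.~Ali, \emph{Finiteness theorems for Kac--Moody groups over non-archimedean local fields}, arXiv:1911.10405.
\bibitem[BGKP]{BGKP} A.~Braverman, H.~Garland, D.~Kazhdan and M.~Patnaik, \emph{An affine Gindikin--Karpelevich formula}, Contemp. Math. 610 (2014), 43--64.
\bibitem[BK]{BK} A.~Braverman and D.~Kazhdan, \emph{The spherical Hecke algebra for affine Kac--Moody groups I}, Ann. of Math. 174 (2011), 1603--1642.
\bibitem[BKP]{BKP} A.~Braverman, D.~Kazhdan and M.~Patnaik, \emph{Iwahori--Hecke algebras for $p$-adic loop groups}, Invent. Math. 204 (2016), 347--442.
\bibitem[Gar]{Gar} H.~Garland, \emph{A Cartan decomposition for $p$-adic loop groups}, Math. Ann. 302 (1995), 151--175.
\bibitem[GR1]{GR1} S.~Gaussent and G.~Rousseau, \emph{Kac--Moody groups, hovels and Littelmann paths}, Ann. Inst. Fourier 58 (2008), 2605--2657.
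\bibitem[GR2]{GR2} S.~Gaussent and G.~Rousseau, \emph{Spherical Hecke algebras for Kac--Moody groups over local fields}, Ann. of Math. 180 (2014), 1051--1087.
\bibitem[H1]{H1} A.~H\'ebert, \emph{Gindikin--Karpelevich finiteness for Kac--Moody groups over local fields}, arXiv:1512.07556.
\bibitem[H2]{H2} A.~H\'ebert, \emph{Masures associated with split Kac--Moody groups over valued fields}, arXiv:2604.15943.
\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[Loo]{Loo} E.~Looijenga, \emph{Invariant theory for generalized root systems}, Invent. Math. 61 (1980), 1--32.
\bibitem[PRS]{PRS} J.~Parkinson, A.~Ram and C.~Schwer, \emph{Combinatorics in affine flag varieties}, J. Algebra 321 (2009), 3469--3493.
\bibitem[Rem]{Rem} B.~R\'emy, \emph{Groupes de Kac--Moody d\'eploy\'es et presque d\'eploy\'es}, Ast\'erisque 277 (2002).
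\bibitem[Tits]{Tits} J.~Tits, \emph{Uniqueness and presentation of Kac--Moody groups over fields}, J. Algebra 105 (1987), 542--573.
\end{thebibliography}
\end{document}
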